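\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimum Divergence Distribution Matching\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution matcher maps uniform input bits invertibly to $n$ symbols that should resemble a memoryless source.
Constant composition matchers run in linear time, but on $k$ letters their divergence grows as $\frac{k-1}{2}\ln n$, whereas the minimum grows as $\frac12\ln n$.
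For every fixed alphabet, every target distribution and every rate, a matcher is constructed that attains the minimum divergence exactly, needs no precomputed tables, and runs in linear time on average.
A variant runs in linear time on every input and is within $O(n^{-c})$ of the minimum, for any prescribed $c$.
Furthermore, the minimum divergence is determined up to a term that vanishes in the blocklength.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} \emph{distribution matcher} assigns a distinct sequence of $n$ symbols to each block of $m$ uniformly distributed bits, and a \emph{dematcher} reverses the assignment.
Its quality is measured by the informational divergence between the output and a memoryless target source.
Matchers provide the shaping gain in probabilistic amplitude shaping \cite{pas}, where the target is usually a Maxwell--Boltzmann distribution.

The constant composition distribution matcher (ccdm) was introduced by Schulte and B\"ocherer \cite{ccdm}.
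Its rate tends to the entropy of the target, its normalized divergence tends to zero, and it needs a linear number of operations at logarithmic precision \cite{pikus}.
On $k$ letters, its unnormalized divergence grows as $\frac{k-1}{2}\ln n$ \cite{ild}.
The smallest possible divergence grows as $\frac12\ln n$.
This is proved in \cite{geiger} for $k=2$ and in \cite{kramer} for all $k$, with bounds that leave the constant term open, and it is extended in \cite{diedolo} to certain targets with memory.
Optimal codebooks for integer symbol weights can be indexed by shell mapping \cite{smdm}, and enumerative sphere shaping \cite{ess} indexes all sequences of bounded energy.
Both rely on tables. The trellis of \cite{ess} occupies on the order of $n^3$ bits, or roughly $n^2$ bits at bounded precision \cite[Sec.~IV]{diedolo}.
The matchers of \cite{mpdm,hcss} first select a composition by a prefix code and then run a ccdm.
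Closest to our construction is \cite{liu}, where energy and composition are selected by arithmetic coding with approximate counts.
To our knowledge, none of the linear time methods has been shown to stay even within a constant of the minimum divergence for general $k$.

In this work we show that the minimum divergence can be attained exactly, at every blocklength and every rate, with the same order of average complexity as ccdm.
We keep the two stages of \cite{mpdm,hcss,liu}.
The main step is to count the sequences above a probability threshold, with relative error $n^{-c}$, in polylogarithmic time.
For this we use Barvinok's method for lattice points \cite{barvinok,deloera}.
The approximate counts serve almost all inputs, and the rest are handled by a slow exact computation, as in the squeeze method of random variate generation \cite{devroye}.
We also find the constant term left open in \cite{geiger,kramer}.

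The paper is organized as follows.
Section~\ref{sec:problem} defines optimal matchers and the cost model.
Section~\ref{sec:vcdm} states the results and evaluates the minimum divergence.
Section~\ref{sec:ac} builds the matcher from approximate counts, and Section~\ref{sec:count} shows how to compute the counts.

\section{Problem statement}\label{sec:problem}
We measure the entropy $\HH(Q)$ and the divergence $\DD(Q\|P)$ in nats.
The varentropy $\VV(Q)$ is the variance of $-\ln Q(\mathsf A)$ when $\mathsf A$ has distribution $Q$.
The target $P$ is a distribution on $\mathcal A=\{1,\dots,k\}$, $k\ge2$, whose smallest probability $p_{\min}$ is positive.
We write $w_a=-\ln P(a)$, and $w(x)=-\ln P^n(x)$ for $x\in\mathcal A^n$.

The \emph{composition} $t=(t_1,\dots,t_k)$ of $x$ lists how often each letter occurs, so $w(x)=\ip wt$.
There are at most $(n+1)^k$ compositions.
The set $\TT_t$ of sequences with composition $t$ has size $n!/(t_1!\cdots t_k!)$.

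Let $n\ge2$ and $M=2^m\le k^n$.
We read the input bits as a uniformly distributed integer in $[0,M)$.
A matcher is an injective map $f$ from these integers to $\mathcal A^n$.
The divergence of its output distribution from $P^n$ is
\begin{equation}\label{eq:div}
\DD(f)=\frac1M\sum_{j=0}^{M-1}w(f(j))-\ln M .
\end{equation}

\begin{definition}
The minimum of $\DD(f)$ over all matchers with $m$ input bits and $n$ output symbols is denoted by $D^*(n,m)$.
A matcher is optimal if $\DD(f)=D^*(n,m)$.
\end{definition}

By \eqref{eq:div}, a matcher is optimal if and only if its codewords are $M$ most probable sequences, see also \cite{smdm}.

A \emph{word operation} is an arithmetic operation, comparison, shift or memory access on integers of $O(\log n)$ bits.
We call a computation \emph{fast} if it uses $O(n)$ word operations and, apart from its input and output blocks, $(\log n)^{O(1)}$ bits of memory.
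In this sense ccdm is fast.

\section{Variable Composition Distribution Matching}\label{sec:vcdm}
Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $k\ge2$ and $c>0$. For all $P$, $n$ and $m$ with $2^m\le k^n$, the following hold.
\begin{enumerate}
\item[(a)] There is an optimal matcher for which matching and dematching take $O(n)$ word operations on average.
Both are fast for all but a fraction $n^{-c}$ of the inputs, and take polynomial time on the others.
\item[(b)] There is a matcher $f$ with
\[
\DD(f)\le D^*(n,m)+n^{-c}\ln(1/p_{\min})
\]
for which matching and dematching are fast for every input.
\end{enumerate}
The algorithms are given only $n$, $m$, and $k$ integers of $O(\log n)$ bits that depend on $P$ and $n$.
The implied constants depend only on $k$ and $c$.
\end{theorem}

For the targets used in amplitude shaping, the dependence on the alphabet size is polynomial.

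\begin{theorem}\label{thm:mb}
Let $P(a)$ be proportional to $\xi^{u_a}$, where $0<\xi<1$ and the energies $0=u_1<\dots<u_k=U$ are integers.
Put $B_0=k\log n+\log U$.
For every $m$ with $2^m\le k^n$ there is an optimal matcher for which matching and dematching take, on average, $O(kn)$ operations on $O(B_0)$-bit integers and $U\sqrt n\,B_0^{O(1)}$ further bit operations.
The implied constants are absolute.
\end{theorem}

\subsection{Approach}
We first replace the real numbers $w_a$ by short integers.
This is a standard weight reduction, compare \cite{frank}.

\begin{proposition}\label{prop:u}
There are integers $0\le u_a\le k!\,n^k$ such that $\ip ut<\ip us$ for all compositions $s,t$ with $\ip wt<\ip ws$.
\end{proposition}
\begin{proof}
Consider the polyhedron given by $u\ge0$ and by $\ip{u}{s-t}\ge1$ for all such pairs.
It contains a large multiple of $w$ and no line, so it has a vertex.
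The vertex solves a nonsingular $k\times k$ system whose coefficients and right-hand sides are integers of absolute value at most $n$.
Multiply the vertex by the absolute value of the determinant and apply Cramer's rule.
\end{proof}

The vector $u$ is chosen once at design time, like the composition of a ccdm, and it is all that the algorithms know about $P$.
In Theorem~\ref{thm:mb} we use the given energies.
Define the \emph{label} of a composition by
\begin{equation}\label{eq:label}
\ell(t)=\ip vt,\qquad v_a=(n+1)^ku_a+(n+1)^{a-1}.
\end{equation}
The $k$ lowest digits of $\ell(t)$ in base $n+1$ are $t_1,\dots,t_k$, so the label determines $t$.
More probable sequences have smaller labels.
All labels lie between $1$ and $K=n\max_av_a$, and $\log K=O(\log n)$ for fixed $k$.

Let $M\le M'\le\min\{2M,k^n\}$; the main case is $M'=M$. We define
\begin{align}
N(\tau)&=\sum_{t:\,\ell(t)\le\tau}|\TT_t|,\qquad F(\tau)=\min\{N(\tau),M'\},\\
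g_t&=F(\ell(t))-F(\ell(t)-1).
\end{align}
Then $0\le g_t\le|\TT_t|$, and any set with $g_t$ sequences from each $\TT_t$ consists of $M'$ most probable sequences.
An optimal matcher may therefore locate the input among the values of $F$ and then index a subset of the selected $\TT_t$.
Exact values of $F$ are expensive, but their leading digits are not.

\begin{proposition}\label{prop:count}
Let $b\ge\log_2K$ and $0\le\tau\le K$ be integers.
A floating point number $\hat N$ with $|\hat N-N(\tau)|\le2^{-b}N(\tau)$ can be computed
\begin{enumerate}
\item[(a)] with $b^{O(1)}$ bit operations if $k$ is fixed;
\item[(b)] with $U\sqrt n\,b^{O(1)}$ bit operations, and absolute constants, in the setting of Theorem~\ref{thm:mb}.
\end{enumerate}
\end{proposition}

We prove Proposition~\ref{prop:count} in Section~\ref{sec:count}, and we deduce Theorems~\ref{thm:main} and~\ref{thm:mb} from it in Section~\ref{sec:ac}.

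\subsection{Analysis}
We now evaluate the divergence that these matchers attain.
Suppose that $P$ is not uniform and has $k_0$ letters of maximal probability.
Let $Q_\lambda$ be the distribution proportional to $P(a)^\lambda$.
Its entropy decreases from $\ln k$ to $\ln k_0$ as $\lambda$ runs through $(0,\infty)$.
Let $h>0$ be the largest number such that all $w_a-w_1$ lie in $h\ZZ$, and put $h=0$ if there is none.

Define $\kappa(\eta)=\eta/(1-e^{-\eta})$ with $\kappa(0)=1$.
Let $\psi_\eta$ be the function of period one with
\begin{equation}
\psi_\eta(\theta)=(1-\theta)\eta-\kappa(\eta)e^{-\theta\eta}-\ln\kappa(\eta)
\end{equation}
for $0\le\theta\le1$.
It is continuous, and it is concave on $[0,1]$ with slope at least $-\eta$.
We have $\psi_0\equiv-1$, so the argument of $\psi$ can be ignored below when $h=0$.

\begin{theorem}\label{thm:asym}
(a) Let $(m\ln2)/n$ stay in a compact subset of $(\ln k_0,\ln k)$.
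Define $\lambda$ by $n\HH(Q_\lambda)=m\ln2$, and put
\[
s_0=m\ln2+n\DD(Q_\lambda\|P)+\frac1\lambda\ln\frac{\sqrt{2\pi n\VV(Q_\lambda)}}{\kappa(\lambda h)} .
\]
Then, uniformly as $n\to\infty$,
\begin{multline}\label{eq:rate}
D^*(n,m)=n\DD(Q_\lambda\|P)+\frac{\ln(2\pi n\VV(Q_\lambda))}{2\lambda}\\
+\frac1\lambda\,\psi_{\lambda h}\Bigl(\frac{s_0-nw_1}{h}\Bigr)+o(1).
\end{multline}
(b) The minimum over all input lengths is
\begin{equation}\label{eq:min}
\min_mD^*(n,m)=\tfrac12\ln(2\pi n\VV(P))+c_n+o(1).
\end{equation}
Here $c_n=-1$ if $h=0$. If $h>0$, then
\begin{align*}
c_n&=\inf_{i\in\ZZ}\psi_h\Bigl(\theta_n+\frac{i\ln2}{h}\Bigr),\\
\theta_n&=\frac1h\Bigl(\ln\frac{\sqrt{2\pi n\VV(P)}}{\kappa(h)}-nw_1\Bigr).
\end{align*}
In particular, $c_n=-\ln\kappa(h)-h/(e^h-1)$ if $h/\ln2$ is irrational.
\end{theorem}

Like \cite{kramer}, the proof starts from the Bahadur--Rao theorem \cite{bahadur}.
A similar distinction between $h=0$ and $h>0$ arises for one-to-one source codes \cite{szpankowski}.

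\begin{proof}
Let $\mathcal N(s)$ be the number of $x\in\mathcal A^n$ with $w(x)\le s$.
We apply the uniform version of the Bahadur--Rao theorem due to Petrov \cite{petrov} to uniformly distributed letters.
It states that
\begin{equation}\label{eq:petrov}
\mathcal N(s)=(1+o(1))\,\frac{\kappa(\lambda h)\,e^{n\HH(Q_\lambda)}}{\sqrt{2\pi n\VV(Q_\lambda)}}
\end{equation}
for $s=n\sum_aQ_\lambda(a)w_a$, uniformly for $\lambda$ in compact subsets of $(0,\infty)$.
If $h>0$, then $s$ is restricted to the lattice $nw_1+h\ZZ$.

(a) The given $\lambda$ corresponds to $\bar s=m\ln2+n\DD(Q_\lambda\|P)$.
As a function of $\sum_aQ_\lambda(a)w_a$, the entropy of $Q_\lambda$ is smooth and has derivative $\lambda$.
Hence \eqref{eq:petrov} gives
\begin{equation}\label{eq:local}
\mathcal N(s)/M=(1+o(1))\,e^{\lambda(s-s_0)}
\end{equation}
for $|s-\bar s|\le2\ln^2n$, with the same lattice restriction.
The Chernoff bound gives $\mathcal N(s)/M\le e^{\lambda(s-\bar s)}$ for all $s$.

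Let $\mathsf S$ be the value of $w$ at the output of an optimal matcher.
Its distribution function is $\min\{1,\mathcal N(s)/M\}$.
Let $\mathsf S_0$ have distribution function $\min\{1,e^{\lambda(s-s_0)}\}$.
For $h>0$ we require this at the lattice points and let $\mathsf S_0$ take values in the lattice.
Note that $s_0-\bar s=O(\ln n)$.
For large $n$, both distribution functions equal one for $s\ge s_0+h+1$.
Between $\bar s-\ln^2n$ and this point their ratio is $1+o(1)$ by \eqref{eq:local}, and the second has a bounded integral.
To the left of $\bar s-\ln^2n$ both have integral $o(1)$.
It follows that $\EE\mathsf S=\EE\mathsf S_0+o(1)$.

If $h=0$, then $\lambda(\EE\mathsf S_0-s_0)=-1$.
If $h>0$, let $\eta=\lambda h$ and let $\theta$ be the fractional part of $(s_0-nw_1)/h$. Then
\begin{align*}
\lambda(\EE\mathsf S_0-s_0)&=(1-\theta)\eta-\eta\sum_{i\ge0}e^{-(\theta+i)\eta}\\
&=\psi_\eta(\theta)+\ln\kappa(\eta).
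\end{align*}
Since $D^*(n,m)=\EE\mathsf S-m\ln2$, we obtain \eqref{eq:rate}.

(b) We have $\ln k_0<\HH(P)<\ln k$.
Near $\lambda=1$, the derivative of $\HH(Q_\lambda)$ is negative and $\DD(Q_\lambda\|P)=\Theta((\lambda-1)^2)$.
Suppose first that $m\ln2=n\HH(P)+O(\sqrt n)$.
Then $\lambda=1+O(n^{-1/2})$ and $y=n\DD(Q_\lambda\|P)$ is bounded.
By \eqref{eq:rate}, the difference $D^*(n,m)-\frac12\ln(2\pi n\VV(P))$ equals
\begin{equation}\label{eq:near}
y+\psi_h\Bigl(\theta_n+\frac{m\ln2+y}{h}\Bigr)+o(1).
\end{equation}
This is at least $c_n+o(1)$, because $y\ge0$ and $\psi_h$ has slope at least $-h$.
Now let $m$ range over $|m\ln2-n\HH(P)|\le n^{1/4}$.
Then $y=o(1)$, and for $h>0$ the points $(m\ln2)/h$ come within $o(1)$ of every point $(i\ln2)/h$ modulo one.
Thus \eqref{eq:near} equals $c_n+o(1)$ for a suitable $m$.

It remains to show that a minimizing $m$ satisfies $m\ln2=n\HH(P)+O(\sqrt n)$.
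Its divergence is at most $\frac12\ln n+O(1)$.
If $\bar P$ is the average letter distribution of an optimal codebook, then
\[
D^*(n,m)=n\DD(\bar P\|P)+\bigl(n\HH(\bar P)-m\ln2\bigr),
\]
and both terms are nonnegative.
Hence $\bar P\to P$ and $(m\ln2)/n\to\HH(P)$.
So \eqref{eq:rate} applies with $\lambda\to1$ and gives
\[
n\DD(Q_\lambda\|P)\le|\lambda-1|\ln n+O(1).
\]
This forces $\lambda-1=O(n^{-1/2})$, as required.
Finally, if $h/\ln2$ is irrational, then $c_n$ is the minimum of $\psi_h$, which is $\psi_h(0)$ by concavity.
\end{proof}

In particular, Theorem~\ref{thm:main}(b) with $m=\lceil n\HH(P)/\ln2\rceil$ gives a fast matcher whose rate is at least the entropy and whose divergence is $\frac12\ln n+O(1)$.

\begin{example}
The target $P=(0.0722,0.1654,0.3209,0.4415)$ of \cite{ccdm} has $h=0$ and $\VV(P)\approx0.272$.
At $n=10^4$, the terms of \eqref{eq:min} other than $o(1)$ add up to about $5.6$ bits per block.
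The divergence of ccdm at this blocklength is about $20.1$ bits \cite[Fig.~2]{ccdm}.
\end{example}

\section{Arithmetic Coding}\label{sec:ac}
Let $0<\epsilon<1$, and set
\begin{equation}
B=\Bigl\lceil\log_2\frac{3K+1}{\epsilon}\Bigr\rceil,\qquad q=\max\{0,m-B\}.
\end{equation}
We first define the matcher on an initial segment that contains all but a fraction $\epsilon$ of the inputs.

\subsection{Selecting the composition}
Apply Proposition~\ref{prop:count} with $b=B+3$.
Then $\min\{\hat N,M'\}$ differs from $F(\tau)$ by at most $2^{-b}M'\le2^q/4$.
Dividing by $2^q$ and rounding, we get an integer $\hat F(\tau)$ with
\[
|\hat F(\tau)-2^{-q}F(\tau)|<1 .
\]
In particular, $\hat F=F$ if $q=0$. Define
\begin{equation}
G(\tau)=\begin{cases}F(\tau),&q=0,\\ 2^q\bigl(\hat F(\tau)-3\tau\bigr),&q>0.\end{cases}
\end{equation}
We have $G(0)=0$. For $q>0$ we also have
\begin{align}
G(K)&\ge M'-(3K+1)2^q\ge M'-\epsilon M,\label{eq:total}\\
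G(\tau)-G(\tau-1)&\le F(\tau)-F(\tau-1)-2^q.\label{eq:step}
\end{align}
Let $J=\min\{M,G(K)\}$. Then $J\ge(1-\epsilon)M$, and $J=M$ if $q=0$.

The function $G$ need not be monotone, so we assign the inputs by bisection.
A node of the bisection tree consists of a label range $(\tau_1,\tau_2]$ and an input interval $[j_1,j_2)$.
The root has $(0,K]$ and $[0,J)$.
We split the label range at $\tau=\lfloor(\tau_1+\tau_2)/2\rfloor$, and we split the input interval at the point of $[j_1,j_2]$ that is closest to $G(\tau)$.
By induction, every nonempty input interval is contained in $[G(\tau_1),G(\tau_2))$.

The intervals at the leaves $(\tau-1,\tau]$ partition $[0,J)$.
By \eqref{eq:step}, or directly if $q=0$, such an interval is empty unless $\tau$ is a label.
Let $I_t$ be the interval at the leaf $\ell(t)$, and let $W_t$ be its length.
Since $g_t\le2M\le2^{B+1+q}$, we obtain
\begin{equation}\label{eq:W}
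W_t\le\begin{cases}g_t,&q=0,\\ (1-2^{-B-1})\,g_t,&q>0.\end{cases}
\end{equation}
All interval borders are multiples of $2^q$.
The matcher therefore finds $t$ and $I_t$ from the leading $B$ input bits with $O(B)$ evaluations of $G$.
The dematcher counts the letters of the codeword and follows the path to $\ell(t)$ at the same cost.

\subsection{Indexing and rescaling}
We map $I_t$ into $\TT_t$ by drawing without replacement, as in \cite{ccdm}.
A finite precision analysis is given in \cite{pikus}.
We use an integer version for which the unused sequences are easy to count.

Let $B'=B+1+2\lceil\log_2n\rceil$.
Each output prefix has an input interval of width $W=y2^p$, where $y$ and $p$ are nonnegative integers.
The empty prefix has the interval $I_t$, with $p=q$ and $y\le2^B$.
Suppose that letter $a$ remains to be placed $r_a$ times, and let $r=r_1+\dots+r_k$.
One step has two parts.
\begin{enumerate}
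\item While $p>0$ and $y<2^{B'}$, double $y$ and decrease $p$ by one.
\item Cut the interval at the offsets
\[
2^p\bigl\lfloor y\,(r_1+\dots+r_a)/r\bigr\rfloor,\qquad a=1,\dots,k-1,
\]
and assign the $a$th piece to the prefix extended by $a$.
\end{enumerate}
The matcher puts out the letter whose piece contains the input.

\begin{proposition}\label{prop:ac}
This procedure maps $I_t$ injectively into $\TT_t$.
The number of its outputs with a given prefix equals the width of that prefix.
The map and its inverse take $O(kn)$ operations on $O(B')$-bit integers.
\end{proposition}
\begin{proof}
A letter with $r_a=0$ receives an empty piece, so all outputs lie in $\TT_t$.
Let $T$ be the number of sequences in $\TT_t$ with the current prefix.
Appending $a$ replaces $T$ by the integer $Tr_a/r$, and it replaces $y$ by at most $\lceil yr_a/r\rceil$.

If $p>0$ after rescaling, then $y\ge2^{B'}$, so the ratio $W/T$ grows by a factor of at most $1+n2^{-B'}$.
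Such steps occur only if $q>0$, and they precede all other steps.
By \eqref{eq:W}, after any number of them we have
\[
W/T\le(1-2^{-B-1})(1+n2^{-B'})^n\le1 .
\]
If $q=0$, then $W\le T$ holds initially.
A step with $p=0$ preserves $W\le T$, because $\lceil Wr_a/r\rceil\le Tr_a/r$.
After $n$ steps we have $T=1$ and hence $W\le1$.
This proves the first two claims.

The matcher stores only the offset of the input in the current interval, divided by $2^p$ and rounded down.
Each doubling appends the next input bit to this number, and there are at most $m\le n\log_2k$ doublings.
The dematcher recomputes the $n$ offsets and adds them to the left border of $I_t$ in its output block, which is stored in words of $B'$ bits.
A carry passes only through all-one words and resets them, and each addition creates $O(1)$ such words.
The carries thus cost $O(n)$ operations in total.
\end{proof}

\begin{example}
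Let $t=(2,2)$, $W_t=4$ and $q=0$.
The prefixes $1$ and $2$ have width two, and the prefixes $11$, $12$, $21$, $22$ have widths $0$, $2$, $1$, $1$.
The outputs are $1212$, $1221$, $2121$ and $2211$.
The sequences $1122$ and $2112$ are unused.
\end{example}

\subsection{Completing the codebook}
It remains to deal with the inputs in $[J,M)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:mb}]
Take $M'=M$.
Given an input $j\ge J$, we list all compositions by label and compute $|\TT_t|$, $g_t$ and $W_t$ exactly.
The numbers $g_t-W_t$ are nonnegative by \eqref{eq:W}, and their sum is $M-J$.
We cut $[J,M)$ into consecutive intervals of these lengths.
The $i$th input in the interval of $t$ is mapped to the $i$th sequence of $\TT_t$, in lexicographic order, among those left unused by Proposition~\ref{prop:ac}.
This sequence exists because $g_t\le|\TT_t|$.

Exactly $T-W$ unused sequences begin with a given prefix.
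Enumerative coding \cite{cover} therefore converts between $i$ and the sequence in polynomial time.
The dematcher recognizes this case because the width of the codeword is zero.
The resulting map is injective and uses exactly $g_t$ sequences of each $\TT_t$, so it is optimal.

Let $C$ be the cost of one application of Proposition~\ref{prop:count}, and note that $B\ge k$.
An input below $J$ costs $O(kn)$ operations on $O(B)$-bit integers and $B^{O(1)}C$ bit operations.
Any other input costs at most $(n+1)^k(nB)^{c_0}C$ bit operations, where $c_0$ is an absolute constant.
Choose $\epsilon=(n+1)^{-k}n^{-c_0-c}$.
Then the inputs in $[J,M)$ form a fraction of at most $n^{-c}$, and they contribute at most $B^{c_0}C$ to the average cost.

For fixed $k$ we have $B=O(\log n)$ and $C=(\log n)^{O(1)}$, which proves Theorem~\ref{thm:main}(a).
For Theorem~\ref{thm:mb} we take $c=1$, so that $B=O(B_0)$ and $C=U\sqrt n\,B_0^{O(1)}$.
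\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $2^m=k^n$, then $k$ is a power of two and we simply group the input bits into letters.
Otherwise we use Baker's theorem \cite[Thm.~3.1]{baker}: for fixed $k$, a nonzero number $n\ln k-m\ln2$ has absolute value at least $\max\{2,n,m\}^{-O(1)}$.
Hence $k^n\ge(1+n^{-c_1})M$, where $c_1$ depends only on $k$.
Choose $\epsilon=n^{-\max\{c_1,c+1\}}$.

If $q=0$, take $M'=M$.
If $q>0$, take $M'=M+(3K+1)2^q$, which is at most $(1+\epsilon)M\le k^n$.
In both cases $J=M$, see \eqref{eq:total}, so every input is processed fast.

By \eqref{eq:W}, the codebook is contained in a set of $M'$ most probable sequences.
It therefore arises from an optimal codebook by replacing at most $M'-M\le\epsilon M$ codewords.
Each replacement increases $w$ by at most $n\ln(1/p_{\min})$, and the claim follows from \eqref{eq:div}.
\end{proof}

\section{Counting Sequences}\label{sec:count}
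We now prove Proposition~\ref{prop:count}.
Elementary functions and $\ln s!$ can be evaluated in time polynomial in the precision and in the length of the argument \cite[Ch.~4]{brent}.

\subsection{Tilting}
The entries of $v$ are distinct nonnegative integers with $n\max_av_a\le2^b$, and this is all that we use in this subsection.
We may assume that $\tau\ge n\min_av_a$, since otherwise $N(\tau)=0$.
For $\lambda\ge0$, let $R$ be the distribution proportional to $e^{-\lambda v_a}$, and put
\[
\mu=n\sum_aR(a)v_a,\qquad\Gamma=n\HH(R).
\]
We choose $\lambda$ such that
\begin{equation}\label{eq:lambda}
\mu<\tau+1,\qquad\text{and}\quad\lambda=0\ \text{ or }\ \mu>\tau .
\end{equation}
Such a $\lambda$ is found with $O(b)$ bisection steps.
Indeed, $\mu$ decreases in $\lambda$ with slope at least $-4^b$, and $\mu-n\min_av_a\le k2^be^{-\lambda}$.

For every composition we have
\begin{equation}\label{eq:tilt}
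|\TT_t|=e^{\Gamma+\lambda(\ip vt-\mu)}R^n(\TT_t).
\end{equation}
We also use the standard bounds $R^n(\TT_t)\le e^{-n\DD(t/n\|R)}$ and $|\TT_t|\ge(n+1)^{-k}e^{n\HH(t/n)}$, see \cite[Sec.~2]{csiszar}.
The first gives, by \eqref{eq:lambda} and \eqref{eq:tilt},
\begin{equation}\label{eq:upper}
|\TT_t|\le e^{\Gamma-n\DD(t/n\|R)}\quad\text{if }\ip vt\le\tau .
\end{equation}

For a lower bound, round every $nR(a)$ down and give the remainder to the letter with the smallest $v_a$, as in \cite{kramer}.
The resulting composition $t$ has $\ip vt\le\mu<\tau+1$, and hence $\ip vt\le\tau$.
Its $\ell_1$ distance from $nR$ is at most $2(k-1)$.
On any interval of length at most one in $[0,n]$, the function $x\ln x$ varies by at most $2+\ln n\le3\ln(n+1)$.
Thus $n\HH(t/n)\ge\Gamma-6k\ln(n+1)$, and
\begin{equation}\label{eq:lower}
N(\tau)\ge e^{\Gamma}(n+1)^{-7k}.
\end{equation}

\subsection{Arbitrary targets}
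We use the following consequence of Barvinok's algorithm \cite{barvinok}, which is proved in \cite[Sec.~3]{deloera}.
\emph{In fixed dimension, the sum of a rational polynomial over the integer points of a rational polytope can be computed exactly, in time polynomial in the degree and in the encoding lengths of the polynomial and of the inequalities.}

\begin{proof}[Proof of Proposition~\ref{prop:count}(a)]
Let $A=\lceil b+2+8k\ln(n+1)\rceil$, which is $O(b)$.
Call a composition with $\ell(t)\le\tau$ \emph{heavy} if $|\TT_t|\ge e^{\Gamma-A}$.
By \eqref{eq:lower}, the others contribute at most $2^{-b-2}N(\tau)$ to $N(\tau)$.
By \eqref{eq:upper} and the Hellinger bound on the divergence, a heavy composition satisfies
\begin{equation}\label{eq:hell}
\sum_a\bigl(\sqrt{t_a}-\sqrt{nR(a)}\bigr)^2\le n\DD(t/n\|R)\le A .
\end{equation}
Partition the nonnegative integers into the singletons $\{0\},\dots,\{15\}$ and the intervals $[i^2,(i+1)^2)$ for $i\ge4$.
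Call a product of $k$ such parts a \emph{box}.
By \eqref{eq:hell}, we can list $O(A^{k/2})$ disjoint boxes that cover all heavy compositions.

Choose an integer $\gamma$ with $|\gamma\ln2-\Gamma|\le1$, and put $\phi(t)=\ln(2^{-\gamma}|\TT_t|)$.
Consider a box with lowest corner $s$, and write $t=s+d$. Then
\begin{multline}\label{eq:phi}
\phi(t)=\ln\frac{2^{-\gamma}\,n!}{s_1!\cdots s_k!}-\sum_ad_a\ln s_a\\
-\sum_a\sum_{i=1}^{d_a}\ln\Bigl(1+\frac i{s_a}\Bigr),
\end{multline}
where singleton coordinates are omitted from the sums.
In the other coordinates we have $d_a\le2\sqrt{s_a}\le s_a/2$.

The double sum in \eqref{eq:phi} lies in $[0,3k]$, because $d_a(d_a+1)/(2s_a)\le3$.
Dropping it and rounding the coefficients gives a rational affine function $L$ with $|L-\phi|\le3k+1$ on the box.
Alternatively, we can truncate the series of $\ln(1+i/s_a)$ after $O(b)$ terms, since $i/s_a\le1/2$.
The power sums over $i$ are polynomials in $d_a$.
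This gives a rational polynomial $\Phi$ of degree $O(b)$ with $|\Phi-\phi|\le2^{-b-4}$ on the box.

Now consider the integer points of the box that satisfy
\begin{equation}\label{eq:cell}
\sum_at_a=n,\quad\ip vt\le\tau,\quad L(t)\ge-A-3k-2 .
\end{equation}
They are the integer points of a rational polytope, and they include all heavy compositions of the box.
At each of them, \eqref{eq:upper} and \eqref{eq:cell} give $-A-6k-3\le\phi(t)\le1$, so that $|\Phi(t)|=O(b)$.
On this range, a Taylor polynomial of the exponential function of degree $O(b)$ has relative error at most $2^{-b-4}$.
Substituting $\Phi$ into it gives a polynomial that equals $2^{-\gamma}|\TT_t|$ up to a relative error of $2^{-b-2}$ at all these points.

This polynomial has degree $O(b^2)$ and encoding length $b^{O(1)}$.
We sum it over the points \eqref{eq:cell} by Barvinok's algorithm and add the results for all boxes.
The total equals $2^{-\gamma}N(\tau)$ up to a relative error of $2^{-b-1}$, and we round it to floating point.
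\end{proof}

\subsection{Integer energies}
In the setting of Theorem~\ref{thm:mb} we replace Barvinok's algorithm by discrete Fourier sums.
Suppose that an integer random variable $\mathsf Y$ lies in a set $I$ of $\Lambda$ consecutive integers with probability at least $1-\delta$.
Let $\mathcal E$ be an event and let $|\chi|\le1$.
Replacing $\chi$ by the periodic extension of its restriction to $I$ gives
\begin{equation}\label{eq:dft}
\Bigl|\EE[\chi(\mathsf Y)1_{\mathcal E}]-\sum_{l\bmod\Lambda}\hat\chi(l)\,\EE[e^{2\pi\ii l\mathsf Y/\Lambda}1_{\mathcal E}]\Bigr|\le2\delta,
\end{equation}
where $\hat\chi(l)=\Lambda^{-1}\sum_{s\in I}\chi(s)e^{-2\pi\ii ls/\Lambda}$ has modulus at most one.
In both applications below, $\hat\chi(l)$ is a geometric sum and is evaluated by repeated doubling.

\begin{proof}[Proof of Proposition~\ref{prop:count}(b)]
Here $b\ge k\log_2(n+1)+\log_2U$. Write
\[
\tau=(n+1)^kE+\sum_a\rho_a(n+1)^{a-1},\qquad0\le\rho_a\le n .
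\]
If $E=0$, then only the all-one sequence can be counted, and $N(\tau)$ is known exactly.
Otherwise we tilt with $u$ and $E$ in the place of $v$ and $\tau$.
Every sequence of energy $E$ differs in one position from a sequence of lower energy, and all sequences of lower energy are counted by $N(\tau)$.
Hence \eqref{eq:lower} gives
\[
N(\tau)\ge\frac{e^\Gamma(n+1)^{-7k}}{1+nk}\ge e^\Gamma(n+1)^{-8k}.
\]
It thus suffices to compute $e^{-\Gamma}N(\tau)$ to $O(b)$ binary places.

Draw a sequence from $R^n$, and let $t$ be its composition and $\mathsf S$ its energy.
By \eqref{eq:tilt},
\[
e^{-\Gamma}N(\tau)=\EE\bigl[e^{\lambda(\mathsf S-\mu)}1\{\ell(t)\le\tau\}\bigr].
\]
The event $\ell(t)\le\tau$ is the disjoint union of $\{\mathsf S<E\}$ and of $k$ events $\{\mathsf S=E\}\cap\mathcal E$ with
\[
\mathcal E=\{t_i=\rho_i\text{ for all }i>a,\ \ t_a\le\rho'\}.
\]
Here $\rho'=\rho_a-1$ for $a>1$ and $\rho'=\rho_1$ for $a=1$.
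The sure event also has this form, with $a=k$ and $\rho'=n$.
We therefore need $k+1$ expectations $\EE[\chi(\mathsf S)1_{\mathcal E}]$, where $\chi(s)$ equals $e^{\lambda(s-\mu)}$ on an interval and zero elsewhere.
By \eqref{eq:lambda}, we have $|\chi|\le1$.
By Hoeffding's inequality, \eqref{eq:dft} with $\mathsf Y=\mathsf S$ is accurate enough for some $\Lambda=O(U\sqrt{nb})$.
It remains to evaluate each of its $\Lambda$ terms to $O(b)$ places with $b^{O(1)}$ bit operations.

Put $z_i=R(i)e^{2\pi\ii lu_i/\Lambda}$, $z=z_1+\dots+z_{a-1}$ and $r=n-\sum_{i>a}\rho_i$.
The expectation $\EE[e^{2\pi\ii l\mathsf S/\Lambda}1_{\mathcal E}]$ is zero if $r<0$, and otherwise it equals
\begin{equation}\label{eq:term}
\frac{n!}{r!}\prod_{i>a}\frac{z_i^{\rho_i}}{\rho_i!}\;\sum_{s\le\rho'}\binom rsz_a^sz^{r-s}.
\end{equation}
This is part of the multinomial expansion of $(z_1+\dots+z_k)^n$, and $\sum_i|z_i|=1$.
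We may therefore round the $z_i$ towards zero to $O(b)$ places.
If $z$ or $z_a$ is then zero, the sum has at most one nonzero term.
Otherwise the sum equals
\[
(|z_a|+|z|)^r\,e^{\ii r\arg z}\;\EE\bigl[e^{\ii\theta\mathsf Y}1\{\mathsf Y\le\rho'\}\bigr],
\]
where $\theta=\arg(z_a/z)$ and $\mathsf Y$ is binomial with parameters $r$ and $|z_a|/(|z_a|+|z|)$.
The total factor that multiplies this expectation in \eqref{eq:term} has modulus at most one, and it is computed from its logarithm.

We apply \eqref{eq:dft} once more, now to the binomial variable $\mathsf Y$, whose variance we denote by $\sigma^2$.
By Bernstein's inequality, a window of length $\Lambda'=O(\sigma\sqrt b+b)$ suffices.
The characteristic function is explicit and satisfies
\[
\bigl|\EE e^{2\pi\ii l\mathsf Y/\Lambda'}\bigr|\le e^{-8\sigma^2l^2/\Lambda'^2},\qquad|l|\le\Lambda'/2 .
\]
If $\sigma^2\le b$, then there are only $O(b)$ terms.
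If $\sigma^2>b$, then the bound is $e^{-\Omega(l^2/b)}$, so the terms with $|l|=O(b)$ already give $O(b)$ correct places.
In both cases the cost is $b^{O(1)}$.
\end{proof}

\section{Conclusion}
On a fixed alphabet, the exact minimum divergence can be attained at every rate with linear average complexity, and any inverse polynomial gap can be attained with linear worst-case complexity.
For a nonuniform target, the minimum over all rates is $\frac12\ln(2\pi n\VV(P))$ plus an explicit bounded term and a vanishing error.

Two questions remain open.
We do not know whether a gap of exactly zero is possible with linear complexity in the worst case.
For targets not covered by Theorem~\ref{thm:mb}, the exponent of our polylogarithmic overhead grows with $k$, and we do not know whether this can be avoided.
Our complexity bounds are asymptotic. We have not implemented the matchers, and we do not claim that they are faster than table-based methods at short blocklengths.

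\end{document}
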